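# Maximal regularity on singular manifolds at every rate of degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shao proved that an elliptic operator of order $2l$ on a singular manifold $(M,g;\rho)$ has continuous maximal regularity in weighted little Hölder spaces if its principal symbol has size exactly $\rho^{2l}|\xi|_g^{2l}$. We allow the size $m\rho^{2l}|\xi|_g^{2l}$ for an arbitrary weight $m$, which may tend to zero or to infinity. We also drop the lower bound on the injectivity radius. In this generality we give necessary and sufficient conditions for generation of an analytic semigroup with the natural domain, and we prove that generation always implies continuous maximal regularity. We apply the criterion to Laplace–Beltrami operators, and we find the exact range of weights for strongly elliptic systems of any order on $C^1$ domains.

## 1. Introduction

### 1.1. Previous results

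A singular manifold in Amann's sense is a Riemannian manifold $(M,g)$ with a function $\rho>0$ such that $\hat g=g/\rho^2$ has bounded geometry and $\log\rho$ has bounded $\hat g$-derivatives of all positive orders; see [DSS]. Shao [S1, Theorems 1.1, 3.4, 3.5] proved generation and continuous maximal regularity for normally elliptic operators whose symbol has size $\rho^{2l}|\xi|_g^{2l}$. As he points out, this excludes the Laplace–Beltrami operator. The strongest related results I know are the following.

* **Arbitrary order in Hölder spaces.** Amann [A3] and Bahuaud–Guenther–Isenberg–Mazzeo [BGIM] treat uniformly elliptic operators on manifolds of bounded geometry. This is again Shao's rate, with positive injectivity radius. On cusped manifolds there are results for particular operators [JV].
* **Other rates.** Shao [S2] gives sufficient conditions for second-order operators in $L_p$. He assumes a large potential or a special structure of the ends.
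* **Cones.** Resolvent estimates in Sobolev spaces follow from conditions on a model cone operator [GKM, SS].
* **Domains.** Higher-order problems are treated in weighted Sobolev-type spaces in [CK, HL]. For second-order equations on rough domains, Seo [Se] gives an $L_p$ theory with superharmonic weights, and Hara [H] obtains Hölder continuous weak solutions from barriers.

### 1.2. Setting

Let $(M,\hat g)$ be a complete $n$-manifold without boundary, and let $V$ be a Hermitian bundle with a metric connection. Assume that both curvature tensors and all their covariant derivatives are bounded. **No injectivity radius bound is assumed.** Norms and covariant derivatives refer to $\hat g$. Real bundles are treated by complexification.

For a fixed small $r_0$, each map $\exp_p$ is an immersion on $B_{4r_0}\subset T_pM\cong\mathbb R^n$. Let $u_p$ be the pullback of a section $u$, written in a radially parallel frame. The space $BC^\nu$ has the norm
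$$\|u\|_\nu=\sup_p\|u_p\|_{C^\nu(B_{r_0})},$$
and $bc^\nu$ is the closure of $BC^\infty=\bigcap_\nu BC^\nu$ in it. We write $\|\cdot\|_\infty$ for the supremum norm.

A *weight* is a smooth function $w>0$ such that $\nabla^k\log w$ is bounded for each $k\ge1$. Fix weights $m$ and $w$, a non-integer $s>0$, and $N=2l\ge2$. We study
$$A=mL,\qquad L=\sum_{j=0}^N a_j\nabla^j,\qquad a_j\in bc^s .$$
Let $\mathcal D$ consist of the sections in $BC^\infty$ on whose support $m$ is bounded, and let $c^\nu$ be the closure of $\mathcal D$ in $BC^\nu$. Put
$$E_0=w^{-1}c^s,\qquad E_1=E_0\cap (mw)^{-1}c^{s+N}.$$
Then $w^{-1}\mathcal D\subset E_1$, so $E_1$ is dense in $E_0$, and $A\in\mathcal L(E_1,E_0)$. If $m$ is bounded, then $c^\nu=bc^\nu$. Otherwise, density of the domain forces vanishing as $m\to\infty$, because $wu=O(1/m)$ on $E_1$.

We use the notation of [S1].

* $A\in\mathcal H(E_1,E_0)$ means that $-A$, with domain $E_1$, generates a strongly continuous analytic semigroup on $E_0$.
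* $A\in\mathcal M_\gamma(E_1,E_0)$ means that, in addition, $u\mapsto(\dot u+Au,u(0))$ is an isomorphism
$$BUC_{1-\gamma}(I,E_1)\cap BUC^1_{1-\gamma}(I,E_0)\to BUC_{1-\gamma}(I,E_0)\times E_\gamma$$
for every $I=[0,T]$.

Here $BUC_{1-\gamma}$ has norm $\sup t^{1-\gamma}\|u(t)\|$. For $\gamma<1$ one requires $t^{1-\gamma}u(t)\to0$ as $t\to0$, and $E_\gamma=(E_0,E_1)^0_{\gamma,\infty}$.

### 1.3. Results

Consider three conditions.

**(E)** *Normal ellipticity.* There is $\varepsilon_0>0$ such that, for all $p$ and $|\xi|=1$, every eigenvalue of $\sigma(p,\xi)=a_N(p)(i\xi)^{\otimes N}$ has real part at least $\varepsilon_0$.

**(B)** *An inequality at the singular end.* There are $R$ and $C$ such that
$$\|mwu\|_\infty\le C\|w(\lambda+A)u\|_\infty\qquad\text{for all }u\in C_c^\infty(\{m>R\}),\ \operatorname{Re}\lambda\ge0 .$$

**(U)** *Uniqueness for the adjoint.* There are arbitrarily large real $\lambda$ for which no nonzero finite $V^*$-valued measure annihilates $w(\lambda+A)C_c^\infty$. Equivalently, this space is uniformly dense in the space $C_0$ of continuous sections vanishing at infinity.

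**Theorem 1.** *The following are equivalent.*

* (i) $A\in\mathcal H(E_1,E_0)$.
* (ii) $A\in\mathcal M_\gamma(E_1,E_0)$ *for every* $\gamma\in(0,1]$.
* (iii) *Conditions* (E), (B) *and* (U) *hold.*

The next theorem makes the conditions checkable. Part (c) uses the following notion.

Suppose the injectivity radius is positive and $m(p_j)\to\infty$. By the Cheeger–Gromov and Arzelà–Ascoli theorems, a subsequence of
$$(M,\ \hat g,\ V,\ p_j,\ m/m(p_j),\ w/w(p_j),\ L)$$
converges. The convergence is locally uniform for the coefficients of $L$ and locally smooth for the other data. Call the limit a *blow-up*. It has the *Liouville property* if, for $\operatorname{Re}\mu\ge0$, every classical solution of $(\mu+m_\infty L_\infty)u=0$ with $m_\infty w_\infty u$ bounded is zero.

**Theorem 2.** *Assume* (E).

* (a) *The operator $m(L+K)$ satisfies* (i)–(iii) *for all large constants $K$. If it satisfies* (B) *for each $K\ge0$, then $A$ satisfies* (i)–(iii).
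* (b) *Let $L_\tau$, $0\le\tau\le1$, have coefficients depending continuously on $\tau$ in $bc^s$. Suppose every $mL_\tau$ satisfies* (E) *and* (B). *If one of them satisfies* (i)–(iii), *then all do.*
* (c) *If the injectivity radius is positive, then* (B) *holds if and only if every blow-up has the Liouville property.*

For bounded $m$, condition (B) is vacuous. Theorems 1 and 2(a) therefore give the following.

**Corollary 3.** *If $m$ is bounded, then* (i) *and* (ii) *are each equivalent to* (E) *alone.*

Shao's theorem is the sufficiency of (E) in the special case where $m=1$, $w=\rho^\vartheta$, $V$ is a tensor bundle, and the injectivity radius is positive. Indeed, his spaces are $\rho^{-\vartheta}bc^s$ [S1, §2.3], and the connections of $g$ and $\hat g$ differ by a $BC^\infty$ tensor. The operator $-\Delta_g$ corresponds to $m=\rho^{-2}$.

**Theorem 4.** *Let $L$ be a scalar second-order operator with real coefficients satisfying* (E). *Then* (i)–(iii) *hold if there are constants $C,\omega,\delta>0$ and a $C^2$ function $h$ with*
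$$C^{-1}\le mwh\le C,\qquad(\omega+A)h\ge\delta mh .$$
*If $A1$ is bounded below and $\inf mw>0$, the existence of such an $h$ is also necessary.*

For example, on a compact manifold with conical tips and $n\ge3$, this applies to $-\Delta_g$ with $h=\rho^\beta$, $w=\rho^{2-\beta}$ and $2-n<\beta<0$.

For a higher-order application, let $\Omega\subset\mathbb R^n$ be a bounded $C^1$ domain. Let $\rho$ be a regularized distance to $\partial\Omega$, and put $\hat g=\rho^{-2}|dx|^2$ and $m=\rho^{-2l}$. Then $c^\nu$ is the closure of $C_c^\infty(\Omega)$ in the scale-invariant Hölder norm.

**Theorem 5.** *Let $A=\sum_{|\alpha|\le2l}a_\alpha\partial^\alpha$ be a matrix operator on $\Omega$ with*
$$\operatorname{Re}\sum_{|\alpha|=2l}\langle a_\alpha(x)(i\xi)^\alpha e,e\rangle\ge c|\xi|^{2l}|e|^2,\qquad c>0 .$$
*Suppose the functions $\rho^{2l-|\alpha|}a_\alpha$ lie in $bc^s\cap C(\overline\Omega)$, and vanish on $\partial\Omega$ when $|\alpha|<2l$. For*
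$$E_0=\rho^{\beta-2l}c^s,\qquad E_1=\rho^\beta c^{s+2l},$$
*statements* (i) *and* (ii) *hold if and only if $l-1<\beta<l$.*

Coefficients in $C^{s'}(\overline\Omega)$ with $s'>s$ meet the regularity assumptions. The space $E_1$ encodes the Dirichlet conditions. The exponent $s$ may be arbitrarily large although the boundary is only $C^1$.

**What is new.** To my knowledge, Theorem 1 is the first Hölder maximal regularity theorem for systems of arbitrary order with arbitrary rates on general singular manifolds. It is also the first necessary and sufficient criterion in this setting. It needs neither a model for the ends nor an injectivity radius bound. I have not found the implication (i)⇒(ii) or Theorem 5 in the literature. As in [S1], the coefficients are independent of time, and only the domain $E_1$ is considered.

The proofs borrow several classical ideas: the quasi-coordinates of Cheng–Yau and R. Kobayashi, Stewart's passage from local $L_p$ estimates to supremum estimates, Combes–Thomas conjugation by slowly varying weights, limit operators [RRS], and Ancona's strong barriers [An].

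## 2. Preliminaries

### 2.1. Charts, smoothing and cutoffs

In the charts above, the metric is uniformly equivalent to the Euclidean one. The metric and connection coefficients have uniformly bounded derivatives of all orders [E]. These bounds come from differential equations along radial geodesics and do not require $\exp_p$ to be injective.

Near a point $x$, the chart at $p$ factors through the chart at $\exp_px$ by a uniformly smooth change of coordinates and frame. Hence all radii in $(0,2r_0]$ give equivalent norms. The product and interpolation inequalities on Euclidean balls carry over to $BC^\nu$.

For a radial mollifier $\eta\ge0$, put $S_\varepsilon u(p)=\int u_p(\varepsilon y)\eta(y)\,dy$. In each chart this operator has the form
$$\int T(x,\varepsilon y)\,u_p(\Phi(x,\varepsilon y))\,\eta(y)\,dy .$$
Here $T$ and $\Phi$ are uniformly smooth, $T(x,0)=I$, $\Phi(x,0)=x$, and $\Phi(x,\cdot)$ is uniformly a diffeomorphism near $0$. Thus $S_\varepsilon$ maps bounded sections into $BC^\infty$ and is bounded on $BC^\nu$ uniformly in $\varepsilon$. Also $S_\varepsilon u\to u$ uniformly if $u\in BC^\nu$ with $\nu>0$. We use three consequences.

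**(S1)** $BC^{\nu'}\subset bc^\nu$ for $\nu'>\nu$. This follows by interpolation.

**(S2)** For compact $Z$ and $\Lambda\ge1$ there is $\chi\in C_c^\infty(M,[0,1])$ which equals $1$ on $Z$, is supported within distance $3\Lambda$ of $Z$, and satisfies $|\nabla^k\chi|\le C_k/\Lambda$ for $k\ge1$. To construct it, apply a fixed $S_\varepsilon$ to $\min\{1,(2-\operatorname{dist}(\cdot,Z)/\Lambda)_+\}$ and use that $S_\varepsilon$ preserves constants.

**(S3)** If $v\in BC^{\nu+1}$ and $(1+m)^\varepsilon v\in BC^\nu$ for some $\varepsilon>0$, then $v\in c^\nu$. Indeed, let $\theta\in C_c^\infty(\mathbb R)$ equal $1$ near $0$. Then $\theta(m/R)v\in c^\nu$ by (S1), and $\|(1-\theta(m/R))v\|_\nu=O(R^{-\varepsilon})$.

### 2.2. Euclidean results

Let $\mathcal L$ be a matrix operator of order $N$ on $\mathbb R^n$ with $bc^s$ coefficients satisfying (E). We use the following known facts. In (F1) and (F2), the constants depend on $\mathcal L$ only through $\varepsilon_0$ and the $BC^s$ norms of its coefficients.

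**(F1)** ([A2, §4], [DHP, §5].) Let $(Y_0,Y_1)$ be $(L_{2n},W^{N,2n})$, or $(BC^\nu,BC^{\nu+N})$ with $0<\nu\le s$ non-integer. There is $K_1$ such that, for $\operatorname{Re}\mu\ge0$, the map $\mu+K_1+\mathcal L:Y_1\to Y_0$ is bijective and
$$\|v\|_{Y_1}+|\mu|\|v\|_{Y_0}\le C\|(\mu+K_1+\mathcal L)v\|_{Y_0}.$$

**(F2)** If $v\in C([0,T],BC^{s+N})\cap C^1([0,T],BC^s)$ and $v(0)=0$, then
$$\sup_t\|v\|_{s+N}\le C\sup_t\|\dot v+(K_1+\mathcal L)v\|_s,$$
with $C$ independent of $T$. This is the Da Prato–Grisvard theorem [DG], [Lu, Ch. 4]. It applies because (F1) gives an exponentially decaying analytic semigroup on $BC^\nu$ for $\nu$ slightly below $s$, and $BC^s=(BC^\nu,BC^{\nu+N})_{(s-\nu)/N,\infty}$.

**(F3)** Interior regularity: if $v\in W^{N,2n}_{\rm loc}$ and $\mathcal Lv\in C^\nu_{\rm loc}$ on an open set, with $0<\nu\le s$ non-integer, then $v\in C^{\nu+N}_{\rm loc}$ there.

### 2.3. Normalization

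Conjugation by a weight preserves the class of operators $L$ and their principal symbols. Replace $u$ by $mwu$ and $L$ by $(mw)L(mw)^{-1}$. We may then assume $mw=1$, and we do so in Sections 3–6. Put
$$q=1/m,\qquad P_\lambda=L+\lambda q=q(\lambda+A),\qquad X=\{u\in BC^{s+N}:qu\in BC^s\}.$$
Then $\|f\|_{E_0}=\|qf\|_s$, and $E_1$ is a closed subspace of $X$.

By the standard characterization of generators [A1, §I.1.2], statement (i) is equivalent to the following. For some $\omega>0$ and all $\operatorname{Re}\lambda\ge\omega$, the map $P_\lambda:E_1\to c^s$ is bijective and
$$\|u\|_{s+N}+|\lambda|\,\|qu\|_s\le C\|P_\lambda u\|_s. \tag{1}$$

## 3. Three lemmas

Throughout this section $L$ satisfies (E).

**Lemma 6.** *Let $Q$ be a smooth complex function with $\operatorname{Re}Q\ge0$ and $|\nabla^kQ|\le c_k|Q|$ for all $k$. Let $u\in W^{N,2n}_{\rm loc}$ be bounded, and put $F=(L+Q)u$. Then, whenever the right sides are finite,*
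$$\sup_p\|u_p\|_{W^{N,2n}(B_r)}+\|u\|_{N-1}+\||Q|^{1/2}u\|_\infty\le C(\|F\|_\infty+\|u\|_\infty), \tag{2}$$
$$\|u\|_{\nu+N}+\|Qu\|_\nu\le C(\|F\|_\nu+\|u\|_\infty)\qquad(0<\nu\le s,\ \nu\notin\mathbb N). \tag{3}$$
*The constants $r>0$ and $C$ depend on $Q$ and $L$ only through the $c_k$, $\varepsilon_0$ and $\|a_j\|_s$. If $\inf|Q|$ exceeds a constant with the same dependence, the terms $\|u\|_\infty$ may be omitted.*

*Proof.* Fix $p$, and put $\mu=Q(p)$ and $b=\mu/Q_p$. If $\mu=0$, then $Q_p\equiv0$ and we put $b=1$. In both cases $b(0)=1$, the derivatives of $b$ and $1/b$ are uniformly bounded, and $(\mu+bL)u_p=bF_p$.

For small $r$, independent of $p$, the operator $bL$ satisfies (E) uniformly on $B_{4r}$. Compose its coefficients with a fixed compactly supported smooth map $\mathbb R^n\to B_{4r}$ that is the identity on $B_{2r}$. This gives operators $\mathcal L_p$ on $\mathbb R^n$ to which (F1) and (F2) apply uniformly.

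We first prove (3). The quantity
$$\Psi(\varrho)=\|u_p\|_{C^{\nu+N}(B_\varrho)}+|\mu|\|u_p\|_{C^\nu(B_\varrho)}$$
is finite for $\varrho\le2r$ by (F3). Let $r\le r_1<r_2\le2r$. Apply (F1) to $\zeta u_p$, where $\zeta$ is a cutoff between $B_{r_1}$ and $B_{r_2}$. The commutator has order $N-1$. By interpolation, for fixed exponents $a$ and $a'$,
$$\begin{aligned}\Psi(r_1)&\le C(r_2-r_1)^{-a}\big(\|F\|_\nu+\|u_p\|_{C^{\nu+N-1}(B_{r_2})}\big)\\&\le\tfrac12\Psi(r_2)+C(r_2-r_1)^{-a'}(\|F\|_\nu+\|u\|_\infty).\end{aligned}$$
Iterate along radii whose gaps decrease geometrically with ratio close to $1$. This bounds $\Psi(r)$ and proves (3).

The same argument in $L_{2n}$ gives
$$\|u_p\|_{W^{N,2n}(B_r)}+|\mu|\|u_p\|_{L_{2n}(B_r)}\le C(\|F\|_\infty+\|u\|_\infty).$$
On $B_r$ we have $W^{N,2n}\subset C^{N-1}$ and $\|v\|_\infty^2\le C\|v\|_{W^{1,2n}}\|v\|_{L_{2n}}$. This proves (2). If $\inf|Q|$ is large, (2) gives $\|u\|_\infty\le C\|F\|_\infty$, which is the last assertion. ∎

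The lemma applies uniformly to $Q=K+\lambda q$ with $K\ge0$ and $\operatorname{Re}\lambda\ge0$, because $|Q|\ge\max(K,|\lambda|q)$.

**Lemma 7.** *There is $K_0$ such that $P_\lambda+K:X\to BC^s$ is an isomorphism for all $K\ge K_0$ and $\operatorname{Re}\lambda>0$. For these operators,* (2) *and* (3) *hold without the terms $\|u\|_\infty$.*

*Proof.* Only surjectivity remains to be proved. Let $D=\nabla^*\nabla$, let $z>0$, and let $F\in BC^\nu$ with $\nu>0$ non-integer. Solve $(D+z)u_j=F$ with zero Dirichlet data on a smooth exhaustion of $M$. At an interior maximum of $|u_j|^2$ we have $\operatorname{Re}\langle Du_j,u_j\rangle\ge0$, so $|u_j|\le\|F\|_\infty/z$. Interior estimates give a bounded solution on $M$, and it lies in $BC^{\nu+2}$ by (3).

For $z=|z|e^{i\vartheta}$ with $|\vartheta|\le\pi-\pi/l$, write
$$e^{-i\vartheta/2}(D+z)=e^{-i\vartheta/2}D+|z|e^{i\vartheta/2}.$$
Lemma 6 applies uniformly to the right side. By the method of continuity in $\vartheta$, the map $D+z:BC^{\nu+2}\to BC^\nu$ is an isomorphism for large $|z|$. The operator $D^l+K$ is a product of $l$ such factors with $|z|=K^{1/l}$. So it is an isomorphism $BC^{s+N}\to BC^s$ for large $K$.

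Each $q_j=(m+1/j)^{-1}$ is bounded, and these functions are weights uniformly in $j$. Lemma 6 therefore applies, uniformly in $j$ and $\tau\in[0,1]$, to
$$(1-\tau)D^l+\tau L+(K+\tau\lambda q_j).$$
For large $K$, the method of continuity gives solutions of $(L+K+\lambda q_j)u_j=F$ with $\|u_j\|_{s+N}\le C\|F\|_s$. A subsequence converges in $C^N_{\rm loc}$ to a solution $u\in BC^{s+N}$ of $(P_\lambda+K)u=F$. The equation gives $qu\in BC^s$. ∎

**Lemma 8.** *If $\operatorname{Re}\lambda>0$ and $P_\lambda:X\to BC^s$ is an isomorphism, then so is $P_\lambda:E_1\to c^s$.*

*Proof.* We must show that $u=P_\lambda^{-1}F$ lies in $E_1$ when $F\in c^s$. The space $E_1$ is closed in $X$, and inversion is continuous. So we may assume that $F\in\mathcal D$ and that $L$ has $BC^\infty$ coefficients. Then (3) gives $u\in BC^{s+N+1}$ and $qu\in BC^{s+1}$.

Let $\phi=(1+m)^\varepsilon$. The operator $\phi P_\lambda\phi^{-1}$ differs from $P_\lambda$ by $O(\varepsilon)$ in $\mathcal L(X,BC^s)$. For small $\varepsilon>0$ there is therefore $v\in X$ with $\phi P_\lambda\phi^{-1}v=\phi F$. Since $\phi^{-1}v\in X$, uniqueness gives $\phi u=v\in X$. Now apply (S3) to $u$ and to $qu$. ∎

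## 4. The generation criterion

**Step 1: (E) and (B) give a priori estimates.** We claim that for some $\omega>0$,
$$\|u\|_\infty\le C\|P_\lambda u\|_\infty\qquad(\operatorname{Re}\lambda\ge\omega) \tag{4}$$
for all $u\in X$. Put $F=P_\lambda u$, fix $p$, and take $\chi$ from (S2) with $Z=\{p\}$.

Suppose first that $m>R$ on $\operatorname{supp}\chi$. By mollification, (B) applies to $\chi u$. Together with (2), it gives
$$|u(p)|\le C\|F\|_\infty+C\Lambda^{-1}\|u\|_{N-1}\le C'\|F\|_\infty+C'\Lambda^{-1}\|u\|_\infty .$$
Fix $\Lambda\ge2C'$.

In the remaining case $m(p)\le Re^{C\Lambda}$, because $\log m$ is Lipschitz. Then (2) gives
$$|u(p)|\le C\big(Re^{C\Lambda}/|\lambda|\big)^{1/2}(\|F\|_\infty+\|u\|_\infty).$$
For large $\omega$, both cases yield $|u(p)|\le C\|F\|_\infty+\frac12\|u\|_\infty$. This proves (4). By (3), estimate (1) then holds on all of $X$.

**Step 2: (iii)⇒(i).** Choose a real $\lambda\ge\omega$ as in (U), and let $F\in BC^s$. Take cutoffs $\chi_j$ equal to $1$ on sets that exhaust $M$. By (U) there are $u_j\in C_c^\infty$ with $\|P_\lambda u_j-\chi_jF\|_\infty\le1/j$.

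By (4) and (2), the $u_j$ are bounded in $L_\infty$ and in $W^{N,2n}_{\rm loc}$. A weak limit $u$ is bounded and solves $P_\lambda u=F$. By (3), $u\in X$.

Thus $P_\lambda:X\to BC^s$ is an isomorphism for this $\lambda$. By (1) and the method of continuity, it is an isomorphism whenever $\operatorname{Re}\lambda\ge\omega$. Lemma 8 gives (i).

**Step 3: (i)⇒(E).** Fix $p$, a unit covector $\xi$, a unit vector $e\in V_p$, and $z$ with $\operatorname{Re}z>0$. In normal coordinates at $p$, put
$$u_k=\zeta(k^{1/2}x)e^{ik\xi\cdot x}e,\qquad \lambda_k=k^Nz/q(p).$$
Here $\zeta\in C_c^\infty(\mathbb R^n,[0,1])$ equals $1$ near $0$. For large $k$, this defines a test section on $M$.

For integers $j\ge0$ we have $\|\nabla^ju_k\|_\infty=(1+o(1))k^j$. By interpolation, $\|u_k\|_s\le Ck^s$ and $\|u_k\|_{s+N}\ge C^{-1}k^{s+N}$ for large $k$, with $C$ independent of $p,\xi,e$.

On $\operatorname{supp}u_k$, the function $q$ and the coefficients of $L$ differ from their values at $p$ by $o(1)$. The Leibniz rule gives
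$$P_{\lambda_k}u_k=k^N\zeta(k^{1/2}x)e^{ik\xi\cdot x}(z+\sigma(p,\xi))e+o(k^{s+N})\quad\text{in }BC^s.$$
Letting $k\to\infty$ in (1) yields $1\le C|(z+\sigma(p,\xi))e|$, with $C$ independent of $p,\xi,e,z$. So each eigenvalue $\sigma_0$ satisfies $|z+\sigma_0|\ge1/C$ whenever $\operatorname{Re}z>0$. Hence $\operatorname{Re}\sigma_0\ge1/C$.

**Step 4: (i)⇒(B).** By Step 3, the lemmas of Section 3 apply. For $\operatorname{Re}\lambda\ge\omega$, let $G=(P_\lambda+K_0)^{-1}$. It maps $c^s$ into $E_1\subset c^s$. Uniformly in $\lambda$,
$$\|GF\|_1\le C\|F\|_\infty,\qquad\|GF\|_{\nu+N}\le C\|F\|_\nu\quad(0<\nu\le s,\ \nu\notin\mathbb N).$$
Hence $\|G^kF\|_s\le C\|F\|_\infty$ for $k=[s]+1$.

On $c^s$ we have $P_\lambda^{-1}=G+K_0P_\lambda^{-1}G$, and therefore
$$P_\lambda^{-1}=\sum_{j=1}^kK_0^{j-1}G^j+K_0^kP_\lambda^{-1}G^k .$$
Estimating the last term by (1) proves (4) for $u\in E_1$.

Now let $u\in C_c^\infty(\{m>R\})$ and $\operatorname{Re}\lambda\ge0$. Applying (4) with $\lambda+\omega$ gives
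$$\|u\|_\infty\le C\|P_\lambda u\|_\infty+C\omega R^{-1}\|u\|_\infty .$$
For large $R$ this is (B).

**Step 5: (i)⇒(U).** Let $\lambda\ge\omega$, $F\in C_c^\infty$ and $u=P_\lambda^{-1}F$. Take $\chi$ from (S2) with $Z=\operatorname{supp}F$. Then
$$\|P_\lambda(\chi u)-F\|_\infty=\|[L,\chi]u\|_\infty=O(1/\Lambda). \tag{5}$$
Approximating $\chi u$ in $C^N$ by test sections proves (U).

Thus (i) and (iii) are equivalent.

## 5. Generation implies maximal regularity

Statement (ii) includes (i). Conversely, assume (i) and fix $T$. The key point is that the semigroup decays at the singular end slightly faster than analyticity alone would give.

**Lemma 9.** *There is $\varepsilon>0$ such that*
$$\|(1+tm)^{1+\varepsilon}e^{-tA}f\|_{E_0}\le C\|f\|_{E_0}\qquad(0<t\le T).$$

*Proof.* Put $\psi=1+tm$. These functions are weights uniformly in $t$. Hence $A_t=\psi^\varepsilon A\psi^{-\varepsilon}$ satisfies $\|A_t-A\|_{\mathcal L(E_1,E_0)}\le C\varepsilon$ uniformly in $t$.

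For a small fixed $\varepsilon\in(0,1)$, a Neumann series shows that $A_t\in\mathcal H(E_1,E_0)$, with uniform constants in (1). Multiplication by $m$ is bounded from $E_1$ to $E_0$. So, for $B=A$ and for $B=A_t$,
$$\|\psi e^{-tB/2}f\|_{E_0}\le\|e^{-tB/2}f\|_{E_0}+Ct\|e^{-tB/2}f\|_{E_1}\le C\|f\|_{E_0}.$$

Multiplication by a fixed negative power of $\psi$ is bounded on $E_0$ and on $E_1$, uniformly in $t$. From $A\psi^{-\varepsilon}=\psi^{-\varepsilon}A_t$ we get $e^{-tA/2}\psi^{-\varepsilon}=\psi^{-\varepsilon}e^{-tA_t/2}$. Consequently
$$\psi^{1+\varepsilon}e^{-tA}=(\psi e^{-tA_t/2})\,\psi^{\varepsilon-1}\,(\psi e^{-tA/2}).$$
All three factors are uniformly bounded on $E_0$. ∎

Let $f\in C^1([0,T],E_0)$ and $u(t)=\int_0^te^{-\tau A}f(t-\tau)\,d\tau$. Then $u\in C([0,T],E_1)\cap C^1([0,T],E_0)$. Since $|v(p)|\le m(p)\|v\|_{E_0}$, Lemma 9 gives
$$|u(t,p)|\le C\int_0^\infty\frac{m(p)\,d\tau}{(1+\tau m(p))^{1+\varepsilon}}\ \sup_t\|f\|_{E_0}=\frac C\varepsilon\sup_t\|f\|_{E_0}. \tag{6}$$

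Next, $q\dot u+Lu=qf$. In the chart at $p$, multiply by $b=q(p)/q_p$. With $\mathcal L_p$ as in Lemma 6, this gives
$$q(p)\dot u_p+\mathcal L_pu_p=b\,(qf)_p\quad\text{on }B_{2r}.$$
Use $t/q(p)$ as the time variable, and apply (F2) to $\zeta u_p$ for a fixed cutoff $\zeta$. The constant in (F2) is independent of the length of the time interval, so the result is uniform in $p$:
$$\sup_t\|u\|_{s+N}\le C\sup_t\big(\|f\|_{E_0}+\|u\|_{s+N-1}\big).$$
Interpolation and (6) remove the last term. The semigroup bound controls $\|u\|_{E_0}$. Therefore
$$\sup_t\|u\|_{E_1}\le C\sup_t\|f\|_{E_0}, \tag{7}$$
with one constant for all intervals of length at most $T$.

For $\gamma\in(0,1]$, split $u(t)=\int_0^te^{-(t-\tau)A}f(\tau)\,d\tau$ at $t/2$. On $[0,t/2]$ use $\|e^{-(t-\tau)A}\|_{\mathcal L(E_0,E_1)}\le C/t$. On $[t/2,t]$ use (7). This gives
$$\sup_t t^{1-\gamma}\|u(t)\|_{E_1}\le C\sup_t t^{1-\gamma}\|f(t)\|_{E_0}.$$
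The equation bounds $\dot u$ in the same way. Since $C^1([0,T],E_0)$ is dense in $BUC_{1-\gamma}([0,T],E_0)$, this proves maximal regularity for zero initial data.

For every $A\in\mathcal H(E_1,E_0)$, solutions are unique, $E_\gamma$ is the trace space, and $e^{-tA}u_0$ has the required regularity when $u_0\in E_\gamma$ [A1, Ch. III]. This proves (ii) and completes the proof of Theorem 1. ∎

## 6. Proofs of Theorems 2 and 4

**Proof of Theorem 2(b).** By Step 1, each $L_\tau$ satisfies (1) on $X$. This estimate persists for nearby $\tau$, with the same $\omega$ and twice the constant. By compactness it is uniform in $\tau$.

Step 2 shows that $L_\tau+\lambda q:X\to BC^s$ is invertible for one $\tau$ and all large $\operatorname{Re}\lambda$. The method of continuity extends this to all $\tau$. Lemma 8 gives (i). ∎

**Proof of Theorem 2(a).** The first assertion follows from Lemmas 7 and 8. For the second, apply (b) to $L+\tau K_0$. ∎

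**Proof of Theorem 2(c).** Suppose (B) fails. Then there are $u_j\in C_c^\infty(\{m>j\})$, points $p_j$, and $\lambda_j$ with $\operatorname{Re}\lambda_j\ge0$, such that
$$\|u_j\|_\infty=|u_j(p_j)|=1,\qquad\|P_{\lambda_j}u_j\|_\infty\to0 .$$
By (2), the numbers $\mu_j=\lambda_jq(p_j)$ and the local $W^{N,2n}$ norms of $u_j$ are bounded.

Take any blow-up along $(p_j)$. After passing to a further subsequence, $\mu_j\to\mu$, and $u_j\to u$ locally uniformly and weakly in $W^{N,2n}_{\rm loc}$. The limit is bounded and nonzero, and it solves $(L_\infty+\mu q_\infty)u=0$. It is classical by (F3). So this blow-up lacks the Liouville property.

Conversely, assume (B), and let $u$ be a bounded solution on a blow-up. The coefficients of $L_\infty$ lie in $BC^s$. By (S1), Lemma 6 applies with a smaller $s$, so $\|u\|_{N-1}<\infty$.

Take $\chi$ from (S2) on the limit manifold, and transplant $\chi u$ to $M$ near $p_j$. For large $j$ its support lies in $\{m>R\}$. Apply (B) with $\lambda=\mu m(p_j)$ and let $j\to\infty$. We obtain
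$$\|\chi u\|_\infty\le C\|[L_\infty,\chi]u\|_\infty=O(1/\Lambda).$$
Hence $u=0$. ∎

**Proof of Theorem 4.** After normalization, the hypothesis reads $C^{-1}\le h\le C$ and $(L+\omega q)h\ge\delta h$.

Let $0\ne u\in C_c^\infty(\{m>2\omega/\delta\})$, and let $|u|/h$ attain its maximum $\kappa$ at $p$. Multiply $u$ by a unimodular constant so that $u(p)>0$. Then $\operatorname{Re}u-\kappa h$ attains its maximum value $0$ at $p$. For $K\ge0$ and $\operatorname{Re}\lambda\ge0$, it follows that
$$\operatorname{Re}\,(P_\lambda+K)u(p)\ge\kappa Lh(p)\ge\tfrac12\delta\kappa h(p)\ge c\|u\|_\infty .$$
So (B) holds for every $L+K$, and Theorem 2(a) applies.

For the converse, let $h_0$ be the function $mw$ before normalization. The assumptions give $\inf h_0>0$ and $P_\lambda h_0>0$ for large real $\lambda$. Fix such a $\lambda$ for which Steps 1 and 2 apply.

Let $0\le F\in C_c^\infty$. The real function $u=P_\lambda^{-1}F$ lies in $C_0$, by (4) and (5). If $u/h_0$ had a negative minimum $-\kappa$ at $p$, then $P_\lambda(u+\kappa h_0)(p)\le0$. This contradicts $F\ge0$ and $P_\lambda h_0>0$. Thus $u\ge0$.

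Now let $F$ run through cutoffs from (S2) that tend to $1$. The solutions are bounded in $X$, and a locally uniform limit gives $P_\lambda^{-1}1\ge0$. For small $c>0$, the function $h=P_\lambda^{-1}1+c$ is bounded above and below by positive constants. It satisfies
$$P_\lambda h\ge1-c\|L1\|_\infty\ge\tfrac12,$$
so it is the required barrier. ∎

## 7. Proof of Theorem 5

We first prove the Liouville property on the half-space $\{(x',y):y>0\}$.

**Lemma 10.** *Let $A_0$ be a homogeneous strongly elliptic system of order $2l$ with constant coefficients. Let $l-1<\beta<l$, $\operatorname{Re}\mu\ge0$ and $K\ge0$. If $\beta\le l-\frac12$, assume $K=0$. Then every solution of*
$$(A_0+Ky^{-2l}+\mu)u=0,\qquad|u|\le Cy^\beta,$$
*is zero.*

*Proof.* Lemma 6 on the hyperbolic half-space gives $|\partial^\alpha u|\le C_\alpha y^{\beta-|\alpha|}$ for all $\alpha$.

Let $U=\varphi*u$ be a convolution in $x'$, where $\hat\varphi\in C_c^\infty$. If $\mu=0$, require $\hat\varphi$ to vanish near $0$. (If $n=1$, take $U=u$ when $\mu\ne0$, and go directly to the Euler system below when $\mu=0$.) Every tangential derivative of $U$ is a function of the same kind, and $|\partial_y^jU|\le Cy^{\beta-j}$.

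*Behavior as $y\to\infty$.* All derivatives of $U$ decay faster than any power of $y$, uniformly in $x'$. For $\mu\ne0$, this follows by iterating $u=-\mu^{-1}(A_0+Ky^{-2l})u$. For $\mu=0$, write $\varphi=\Delta_{x'}^k\varphi_k$ with $\varphi_k$ a Schwartz function, and move the derivatives onto $u$.

*Behavior as $y\to0$.* The derivatives $\partial_y^jU$ with $j<l$ tend to zero. If $\beta>l-\frac12$, then $\partial_y^lU$ is square integrable in $y$.

Otherwise $K=0$, and we solve the equation for $\partial_y^{2l}U$. The other terms contain at most $2l-1$ normal derivatives, so $\partial_y^{2l}U=O(y^{\beta+1-2l})$. Integrating $l$ times from $y=1$ shows that $\partial_y^lU$ is bounded, because $\beta+1-l>0$.

In both cases, $U$ is a bounded smooth function of $x'$ with values in $H_0^l(\mathbb R_+)$.

*Tangential Fourier transform.* Let $\sigma$ be the symbol of $A_0$, and consider
$$T(\xi')=A_0(i\xi',\partial_y)+Ky^{-2l}+\mu:\ H_0^l(\mathbb R_+)\to H^{-l}(\mathbb R_+).$$
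This operator is bounded by Hardy's inequality. By Plancherel's theorem and strong ellipticity, the quadratic form of the first two terms takes values in a sector $|\arg z|\le\theta_0<\pi/2$. Since $\operatorname{Re}\mu\ge0$,
$$|\langle T(\xi')v,v\rangle|\ge c\int\big((|\xi'|^2+\eta^2)^l+|\mu|\big)|\hat v(\eta)|^2\,d\eta .$$
By the Lax–Milgram lemma, $T(\xi')$ is invertible when $(\xi',\mu)\ne0$. Its inverse is smooth in $\xi'$.

The $H_0^l$-valued distribution $\hat U$ is supported in $\operatorname{supp}\hat\varphi$ and satisfies $T\hat U=0$. Hence $U=0$. For $\mu\neq0$, this gives $u=0$. For $\mu=0$, the bounded function $u(\cdot,y)$ has Fourier support in $\{0\}$, so $u$ depends only on $y$.

*The Euler system.* In the remaining case, $e^{-\beta t}u(e^t)$ is a bounded solution on $\mathbb R$ of a constant-coefficient system. If it is nonzero, that system has a purely imaginary characteristic root. Thus there are $z$ with $\operatorname{Re}z=\beta$ and an eigenvalue $\sigma_0$ of $\sigma(e_n)$ such that
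$$\sigma_0b(z)+K=0,\qquad b(z)=(-1)^l\prod_{k=0}^{2l-1}(z-k).$$
Write $z=l-1+a+i\tau$ with $0<a<1$. Then
$$b(z)=\prod_{j=0}^{l-1}(j+a+i\tau)(j+1-a-i\tau)\ne0 .$$
With $\theta(x)=\arctan(\tau/x)$, an argument of this product is
$$\sum_{j=0}^{l-1}\big[\theta(j+a)-\theta(j+1-a)\big].$$
These are increments of $\theta$ over disjoint intervals, and $\theta$ has total variation at most $\pi/2$ on $(0,\infty)$. So $|\arg b(z)|\le\pi/2$. Since $|\arg\sigma_0|<\pi/2$, we have $\sigma_0b(z)\notin(-\infty,0]$. This contradicts $\sigma_0b(z)=-K$. ∎

**The blow-ups.** Let $d=\operatorname{dist}(\cdot,\mathbb R^n\setminus\Omega)$. A regularized distance satisfies $\rho\sim d$ and $|\partial^\alpha\rho|\le C_\alpha d^{1-|\alpha|}$. Hence $\hat g$ is complete and has bounded geometry, with positive injectivity radius. The spaces and hypotheses do not depend on the choice of $\rho$.

Because $\partial\Omega$ is $C^1$, rescalings of $d$ at boundary points converge, along subsequences and after rotation, to $y_+$. Choose
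$$\rho(x)=\int d(x+\rho_0(x)z)\,\eta(z)\,dz,$$
where $\rho_0\le d/2$ is a regularized distance and $\eta$ is an even mollifier supported in the unit ball. This is again a regularized distance. Since $\eta$ reproduces linear functions, $\rho/d\to1$ at $\partial\Omega$.

Take $w=\rho^{2l-\beta}$ and $L=\rho^{2l}A$, which satisfies (E). Given $p_j\to\partial\Omega$, dilate by $1/d(p_j)$ about a nearest boundary point. A subsequence converges to a half-space with $m_\infty w_\infty=y^{-\beta}$. The limit of $m(L+K)$ is $A_0+Ky^{-2l}$, where $A_0$ is the rotated principal part of $A$, frozen at a boundary point.

**Sufficiency.** For $l-\frac12<\beta<l$, Lemma 10 and Theorem 2(c) give (B) for every $K\ge0$. Theorem 2(a) then gives (i)–(iii).

For $K=0$, condition (B) holds throughout $l-1<\beta<l$. The normalized operators $\rho^{-\beta}L\rho^\beta$ depend continuously on $\beta$. Theorem 2(b) therefore gives (i)–(iii) on the whole interval.

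**Necessity.** For $\beta\in\{l-1,l\}$, the function $y^\beta e$ solves $A_0u=0$. So (B) fails at both endpoints. It now suffices to show that, if (i) holds at $\beta_1<\beta_2$, then (B) holds at every $\beta$ between them.

The spaces for $\beta_2$ embed in those for $\beta_1$. Hence, for large $\operatorname{Re}\lambda$, the two resolvents agree on compactly supported data. By (4),
$$|(\lambda+A)^{-1}f|\le C\rho^{\beta_i}\|\rho^{2l-\beta_i}f\|_\infty\qquad(i=1,2).$$
Let $u\in C_c^\infty$, $f=(\lambda+A)u$ and $p\in\Omega$. Use a smooth partition of unity to write $f=f_1+f_2$, with $f_1$ supported in $\{\rho\le2\rho(p)\}$ and $f_2$ supported in $\{\rho\ge\rho(p)\}$. Applying the $i$-th estimate to $f_i$ gives
$$|u(p)|\le C\rho(p)^\beta\|\rho^{2l-\beta}f\|_\infty .$$
This is (4) at $\beta$ for test sections. It implies (B), as at the end of Step 4. ∎

**Remark.** Neither (B) nor (U) can be omitted from Theorem 1. Take $A=-d^2/dx^2$ on $(0,1)$. For $\beta>1$ the Liouville property holds, since $u(0)=u'(0)=0$, so (B) holds. For $\beta\le0$ condition (U) holds, since a solution of $v''=\lambda v$ with $\int|v|\rho^{\beta-2}\,dx<\infty$ is zero. In both cases (i) fails, by Theorem 5.

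## References

[A1] H. Amann, *Linear and Quasilinear Parabolic Problems I*, Birkhäuser, 1995.

[A2] H. Amann, Elliptic operators with infinite-dimensional state spaces, *J. Evol. Equ.* 1 (2001).

[A3] H. Amann, Cauchy problems for parabolic equations in Sobolev–Slobodeckii and Hölder spaces on uniformly regular Riemannian manifolds, arXiv:1602.02232.

[An] A. Ancona, On strong barriers and an inequality of Hardy for domains in $\mathbb R^n$, *J. London Math. Soc.* 34 (1986).

[BGIM] E. Bahuaud, C. Guenther, J. Isenberg, R. Mazzeo, Wellposedness of nonlinear flows on manifolds of bounded geometry, arXiv:2210.15886.

[CK] J. Choi, D. Kim, Weighted $L_{p,q}$-estimates for higher order elliptic and parabolic systems with $\mathrm{BMO}_x$ coefficients on Reifenberg flat domains, arXiv:1705.02632.

[DG] G. Da Prato, P. Grisvard, Équations d'évolution abstraites non linéaires de type parabolique, *Ann. Mat. Pura Appl.* 120 (1979).

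[DHP] R. Denk, M. Hieber, J. Prüss, $\mathcal R$-boundedness, Fourier multipliers and problems of elliptic and parabolic type, *Mem. Amer. Math. Soc.* 166 (2003).

[DSS] M. Disconzi, Y. Shao, G. Simonett, Some remarks on uniformly regular Riemannian manifolds, arXiv:1410.8627.

[E] J. Eichhorn, The boundedness of connection coefficients and their derivatives, *Math. Nachr.* 152 (1991).

[GKM] J. Gil, T. Krainer, G. Mendoza, Resolvents of elliptic cone operators, arXiv:math/0410176.

[H] T. Hara, Global Hölder solvability of parabolic equations on domains with capacity density conditions, arXiv:2601.02863.

[HL] F. Hummel, N. Lindemulder, Elliptic and parabolic boundary value problems in weighted function spaces, arXiv:1911.04884.

[JV] R. Jiang, F. Vargas Pallete, On the stability of Ricci flow on hyperbolic 3-manifolds of finite volume, arXiv:2509.00188.

[Lu] A. Lunardi, *Analytic Semigroups and Optimal Regularity in Parabolic Problems*, Birkhäuser, 1995.

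[RRS] V. Rabinovich, S. Roch, B. Silbermann, *Limit Operators and Their Applications in Operator Theory*, Birkhäuser, 2004.

[S1] Y. Shao, Continuous maximal regularity on singular manifolds and its applications, arXiv:1410.1082.

[S2] Y. Shao, Singular parabolic equations of second order on manifolds with singularities, arXiv:1502.06696.

[Se] J. Seo, Weighted Sobolev space theory for the heat equation and the time-fractional heat equation in non-smooth domains, arXiv:2411.06761.

[SS] E. Schrohe, J. Seiler, Bounded $H_\infty$-calculus for cone differential operators, arXiv:1706.07232.
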